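\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\tk}{\mathsf{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ind}{\mathrm{ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability criteria for capillary-gravity waves]{A short proof of the stability and instability criteria for small capillary-gravity waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hur and Yang proved that the spectral stability of a small periodic capillary-gravity wave in finite depth, unimodal or of Wilton type, is decided near a nonzero resonance by the sign of an index. They showed that the unstable spectrum there is asymptotically an ellipse or a circle, and they gave an index for the modulational instability of unimodal waves. We prove these results by one elementary argument. In hodograph variables the linearized problem is a scalar equation, diagonal in the Fourier basis at zero amplitude. Eliminating the nonresonant modes leaves a symmetric matrix, of size two at a nonzero resonance and of size three at the origin. After rescaling, its determinant tends to a quadratic polynomial, whose roots give the criteria. The indices are obtained by hand and in closed form. For unimodal waves the argument covers resonances of every order.
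\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns periodic wave trains of small amplitude on a two-dimensional layer of ideal fluid, under gravity and surface tension. We move with the wave and choose units in which the mean depth and the wave speed are $1$. The bed is $y=0$, the surface is $y=1+\eta(x,t)$, and the velocity potential $\phi$ solves
\begin{equation}\label{eqn:ww}
\begin{aligned}
&\Delta\phi=0 &&\text{for } 0<y<1+\eta,\\
&\phi_y=0 &&\text{at } y=0,\\
&\eta_t-\eta_x+\eta_x\phi_x=\phi_y &&\text{at } y=1+\eta,\\
&\phi_t-\phi_x+\tfrac12|\nabla\phi|^2+\mu\eta-\frac{\beta\mu\eta_{xx}}{(1+\eta_x^2)^{3/2}}=q\quad &&\text{at } y=1+\eta.
\end{aligned}
\end{equation}
Here $\mu^{-1/2}$ is the Froude number, $\beta>0$ is the Bond number, and $q$ is a constant. Steady waves of period $T=2\pi/\kappa$ and small amplitude $\eps$ bifurcate from rest \cite{Jones}. They are called \emph{unimodal} when no higher harmonic has the phase speed of the fundamental, and \emph{Wilton ripples of order $M$} when the $M$-th harmonic does \cite{Wilton}.

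For gravity waves, the modulational instability found by Benjamin and Feir \cite{BF} was proved in \cite{BM,NS} and described completely in finite depth in \cite{BMV}. Instabilities away from the origin of the spectral plane were constructed at every order in \cite{BCMV}. With surface tension, the modulational criterion was derived formally in \cite{DR,AS}.

Hur and Yang \cite{HY} gave the first rigorous criteria for capillary-gravity waves near nonzero resonances, together with a modulational instability index. They reduce the spectral problem to a center manifold, expand a monodromy matrix of size up to six by computer algebra, and apply the Weierstrass preparation theorem twice. Each kind of resonance requires its own calculation, and the resulting indices are too long to print. At the origin they rely on an eigenvalue expansion justified by Sun and Wahl\'en \cite{SW} and by Hsiao and Maspero \cite{HM}.

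The simplest approach known to us is that of \cite{SW}, which, like \cite{BMV,BCMV,NRS}, rests on Kato's perturbation theory. One constructs bases of the perturbed spectral subspaces and expands the matrix of the linearized operator in them. Away from the origin this gives a $2\times2$ matrix. At the origin it gives a $4\times4$ matrix, which must be decoupled by further transformations.

Our aim is to prove the criteria of \cite{HY} with less. The tools are the Neumann series, the implicit function theorem in the plane, and Hurwitz's theorem on the zeros of a locally uniform limit of holomorphic functions.

\subsection*{Overview of the analysis}

Section \ref{sec:steady} takes the complex potential of the steady flow as the independent variable. In Section \ref{sec:spec} we eliminate the surface displacement from the linearized equations. With $\lambda=i\sigma$ as the spectral parameter, what remains is the scalar equation
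\[
P\psi=0,\qquad P=G-QA^{-1}Q,
\]
where $G$ is a Fourier multiplier and $Q$ and $A$ are ordinary differential operators. At zero amplitude $P$ is a multiplier, so no eigenvectors have to be found or continued. We take the Schur complement $\bR$ of $P$ on the Fourier modes where this multiplier vanishes.

The matrix $\bR$ is real and symmetric for real $\sigma$. This excludes instability near a nonzero point of the imaginary axis unless two modes of opposite Krein signature resonate (Section \ref{sec:stab}). When they do, we rescale about the point where both diagonal entries of $\bR$ vanish, and the determinant tends to a quadratic (Section \ref{sec:nonzero}). A repeated resonance, in the terminology of \cite{HY}, is the case where one of two slopes is zero. It needs no separate treatment.

At the origin, $\bR$ has size three. We take the Floquet exponent proportional to $\eps$. Then $\eps^{-2}\bR$ has a limit, whose determinant is again a quadratic (Section \ref{sec:mod}). The symmetries of \eqref{eqn:ww} determine the second-order part of $\bR$ from one off-diagonal entry, and that entry is the one already computed for resonances of order two. Hence neither the third-order Stokes expansion nor any second-order mean value is needed.

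Most of the ingredients have earlier sources. The variables are Levi-Civita's \cite{LC}, and Longuet-Higgins \cite{LH} studied stability in the hodograph plane. Nguyen and Strauss \cite{NS} combined a conformal map with a Lyapunov--Schmidt reduction. The matrix $\bR$ is of the same kind as the Krein matrix, which Kapitula, Parker and Sandstede \cite{KPS} applied to small periodic waves of model equations. The role of the signature goes back to \cite{Has,MS} and is used rigorously in \cite{NRS,SW}. We take from \cite{BCMV} the counting of harmonics and the centering at the shifted collision. The null vectors given by symmetry are used in \cite{NS,BMV,SW}. The scaling at the origin is that of the formal theory \cite{DR}; see also \cite{HHY} for gravity waves with vorticity. Our contribution is the reduction to the scalar operator $P$, through which these ideas give all the criteria with very little computation.

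\subsection*{Summary of the main results}

Theorem \ref{thm:main} and Corollary \ref{cor:shape} contain the eight theorems of \cite{HY} on nonzero resonances and the accompanying descriptions of the unstable spectrum. The index is always
\[
\ind=-\frac{b^2}{4u_1u_2},
\]
where $b$ is an explicit real coupling coefficient and the signs of $u_1$ and $u_2$ are the Krein signatures. This formula also accounts for the sign rule observed numerically in \cite{HY}. Theorem \ref{thm:stab} gives stability away from resonances, and Theorem \ref{thm:mod} gives modulational instability. Table \ref{table} lists the correspondence.

\begin{table}[ht]
\centering\small
\begin{tabular}{llllc}
\hline
Wave & Resonance & Theorem in \cite{HY} & Index in \cite{HY} & Theorem here\\
\hline
any & none & 5.3 & & \ref{thm:stab}\\
unimodal & order $1$, $2$ & 6.3, 6.6 & $\ind_1$, $\ind_2$ & \ref{thm:main}\\
unimodal & repeated, order $1$, $2$ & 6.13, 6.17 & $\ind_3$, $\ind_4$ & \ref{thm:main}\\
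Wilton, $M=2$ & order $2$ & 8.2 & $\ind_6$ & \ref{thm:main}\\
Wilton, $M\geq3$ & order $1$, $M$ & 8.5, 8.6 & $\ind_1$, $\ind_7$ & \ref{thm:main}\\
Wilton, $M\geq3$ & other orders & 8.9 & $\ind_8$ & \ref{thm:main}\\
unimodal & origin & 7.4 & $\ind_5$ & \ref{thm:mod}\\
\hline
\end{tabular}
\medskip
\caption{The criteria of \cite{HY} and where they are proved below.}\label{table}
\end{table}

Sections \ref{sec:steady}--\ref{sec:mod} use no result of \cite{HY} or of any other paper on stability. The two appendices serve only to match our indices with those of \cite{HY}. We do not treat the two statements of \cite{HY} on Wilton ripples at the origin, which are presented there as conditional and partly formal; see \cite{HMPS} for that problem in deep water. Nor do we reprove the converse of the modulational criterion, which is established in \cite{SW}.

\section{Steady waves in hodograph variables}\label{sec:steady}

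Fix $\beta,\kappa>0$, and put
\[
\mu_0=\frac{\kappa}{(1+\beta\kappa^2)\tanh\kappa},\qquad a(k)=\mu_0(1+\beta k^2),\qquad \Omega(k)=\sqrt{a(k)\,k\tanh k}.
\]
Then $k=\kappa$ solves $k=a(k)\tanh k$. This equation has at most two positive roots, because $k\coth k=1+\sum_{j\geq1}2k^2/(k^2+j^2\pi^2)$ is strictly concave in $k^2$. In the unimodal case no higher multiple of $\kappa$ is a root. In the Wilton case $M\kappa$ is a root for one integer $M\geq2$.

As in the theorems of \cite{HY}, a family of steady $T$-periodic solutions of \eqref{eqn:ww} is given. The potential $\phi$ is odd in $x$, the elevation $\eta=O(\eps)$ is even with mean zero, and
\begin{equation}\label{eqn:family}
\phi=\eps\big(\sin\kappa x\cosh\kappa y+\alpha\sin M\kappa x\cosh M\kappa y\big)+O(\eps^2),\qquad \mu=\mu_0+\mu_1\eps+O(\eps^2).
\end{equation}
The term with $\alpha$ is absent for unimodal waves. We use only that the family is smooth in $(x,y,\eps)$ up to the boundary. The families of \cite{HY}, which are analytic in $\eps$ with $\eta\in H^{7/2+}$, have this property. Indeed, Schauder estimates for the Neumann problem make $\phi$ as regular as $\eta$, the last equation of \eqref{eqn:ww} then gives $\eta$ one more derivative, and both steps preserve smooth dependence on $\eps$.

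Throughout, $f_j$ denotes the coefficient of $\eps^j$ in the Taylor series of a function or operator $f$. The coefficient of $e^{i\ell\xi}$ in a $T$-periodic function $f(\xi)$ is $\hat f(\ell)$.

Let $\xi=x-\phi$, and let $\zeta$ be its harmonic conjugate that vanishes on the bed. By the kinematic condition, $\zeta$ takes the constant value $h=\int_0^{1+\eta}(1-\phi_x)\,dy$ on the surface. Averaging in $x$ gives
\[
h=1+O(\eps^2).
\]
The map $x+iy\mapsto\xi+i\zeta$ is $C^1$-close to the identity and commutes with translation by $T$. It therefore maps the fluid conformally onto the strip $0<\zeta<h$. Write its derivative as
\[
1-\phi_x+i\phi_y=e^{-\tau-i\theta}.
\]
Then $\tau+i\theta$ is holomorphic, and $\theta=0$ on the bed. We regard $\tau$ and $\theta$ as functions of $\xi$ on the surface, where $\tau$ is even and $\theta$ is odd, and denote $\partial_\xi$ by a prime. The Cauchy--Riemann equations give
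\begin{equation}\label{eqn:CR}
\hat\theta(\ell)=i\tanh(h\ell)\,\hat\tau(\ell).
\end{equation}

On the surface, the line element is $e^\tau d\xi$, the inclination is $\theta$, the curvature is $e^{-\tau}\theta'$, and the speed of the fluid relative to the wave is $e^{-\tau}$. The dynamic condition thus says that $\frac12e^{-2\tau}+\mu\eta-\beta\mu e^{-\tau}\theta'$ is constant. Since $\eta'=e^\tau\sin\theta$, differentiation yields
\begin{equation}\label{eqn:steady}
e^{-\tau}\tau'=\mu\big(e^{2\tau}\sin\theta-\beta\theta''+\beta\tau'\theta'\big).
\end{equation}

We abbreviate
\[
\tk=\tanh\kappa,\qquad B=\beta\kappa^2,\qquad r=\tfrac12\kappa\cosh\kappa,\qquad W=\tk^2-B(3-\tk^2),
\]
so that $\kappa=\mu_0(1+B)\tk$. Since $\tau_1=\partial_x\phi_1$ at $y=1$, the only Fourier coefficients of $\tau_1$ are
\begin{equation}\label{eqn:tau1}
\hat\tau_1(\pm\kappa)=r,\qquad \hat\tau_1(\pm M\kappa)=\tfrac12\alpha M\kappa\cosh M\kappa .
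\end{equation}

\begin{lemma}[Stokes expansion]\label{lem:stokes}
Let $f=\tau_1\tau_1'+\mu_0(2\tau_1\theta_1+\beta\tau_1'\theta_1')$. Then
\begin{equation}\label{eqn:tau2}
i\big(\ell-a(\ell)\tanh\ell\big)\hat\tau_2(\ell)=\hat f(\ell)+\mu_1(1+\beta\ell^2)\hat\theta_1(\ell),\qquad \ell\in\kappa\Z,
\end{equation}
and $\mu_1=0$ except possibly for Wilton ripples of order $2$. For a unimodal wave, $W\neq0$,
\begin{equation}\label{eqn:tau2uni}
\hat\tau_2(2\kappa)=\frac{3(1+\tk^2)}{2W}r^2,\qquad \hat\theta_2(2\kappa)=\frac{3i\tk}{W}r^2,
\end{equation}
and $\hat\tau_j(\ell)=\hat\theta_j(\ell)=0$ whenever $|\ell|>j\kappa$.
\end{lemma}

\begin{proof}
By \eqref{eqn:CR}, equation \eqref{eqn:tau2} is the part of \eqref{eqn:steady} of order $\eps^2$. Unless $M=2$, no two wave numbers in \eqref{eqn:tau1} add up to $\kappa$. Then $\hat f(\kappa)=0$, and the choice $\ell=\kappa$ gives $\mu_1=0$.

For a unimodal wave,
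\[
\hat f(2\kappa)=ir^2\big(\kappa+\mu_0\tk(2-B)\big)=3i\mu_0\tk r^2,\qquad 0\neq2\kappa-a(2\kappa)\tanh2\kappa=\frac{2\mu_0\tk W}{1+\tk^2},
\]
whence \eqref{eqn:tau2uni}. At order $\eps^j$, equations \eqref{eqn:CR} and \eqref{eqn:steady} express $(\ell-a(\ell)\tanh\ell)\hat\tau_j(\ell)$ through products of earlier coefficients whose orders add up to at most $j$. By induction these products contain no wave number with $|\ell|>j\kappa$, and for such $\ell$ the factor on the left is not zero.
\end{proof}

\section{The spectral problem as a scalar equation}\label{sec:spec}

\begin{definition}[Spectrum]
Linearize \eqref{eqn:ww} about the steady wave, keeping $\mu$ and $q$ fixed. A number $\lambda\in\mathbb C$ is a \emph{spectral value with Floquet exponent} $k\in\R$ if the linearized equations have a nontrivial solution that is proportional to $e^{\lambda t}$ and is multiplied by $e^{ikT}$ under $x\mapsto x+T$. The \emph{spectrum} is the set of spectral values. The wave is \emph{spectrally unstable} if one of them has positive real part.
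\end{definition}

This is the Floquet description of the spectrum used in \cite{HY}. It does not depend on how the fluid domain is flattened, since that only changes the perturbation of $\phi$ by a periodic multiple of the perturbation of $\eta$.

\subsection{Linearized equations}

Let $s$ be arc length on the steady surface, $\nn$ the upward unit normal, and $\Phi=\phi-x$. The boundary conditions in \eqref{eqn:ww} say that the surface has normal velocity $\Phi_\nn$, and that $\Phi_t+\frac12|\nabla\Phi|^2+\mu y$ differs by a constant from $\beta\mu$ times the curvature.

Displace the surface by $e^{\lambda t}\rho\,\nn$ and add $e^{\lambda t}\psi$ to the potential, where $\psi$ is harmonic and $\psi_y=0$ on the bed. The first variation of the normal is $-\rho_s$ times the unit tangent, and that of the curvature is $\rho_{ss}+\theta_s^2\rho$. On the steady surface $\Phi_\nn=0$, so that $\Phi_{\nn\nn}=-\Phi_{ss}$ by harmonicity. The linearized boundary conditions are therefore
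\begin{gather*}
\lambda\rho+(\Phi_s\rho)_s=\psi_\nn,\\
\lambda\psi+\Phi_s\psi_s+\big(\tfrac12\partial_\nn|\nabla\Phi|^2+\mu\cos\theta\big)\rho=\beta\mu(\rho_{ss}+\theta_s^2\rho).
\end{gather*}
In hodograph variables,
\[
\partial_s=e^{-\tau}\partial_\xi,\qquad \partial_\nn=e^{-\tau}\partial_\zeta,\qquad \Phi_s=-e^{-\tau},\qquad \tfrac12\partial_\nn|\nabla\Phi|^2=-e^{-3\tau}\tau_\zeta=e^{-3\tau}\theta'.
\]
Moreover $\psi_\zeta=D\tanh(hD)\psi$ on the surface, where $D=-i\partial_\xi$. Put $\rho=e^\tau\chi$ and $\lambda=i\sigma$, and multiply the two conditions by $e^\tau$ and $e^{2\tau}$, respectively. They become
\begin{equation}\label{eqn:system}
G\psi=-iQ\chi,\qquad A\chi=iQ\psi,
\end{equation}
where
\begin{equation}\label{eqn:GQA}
\begin{gathered}
G=D\tanh(hD),\qquad Q=D-\sigma e^{2\tau},\qquad A=\beta\mu\,De^\tau D+V,\\
V=\theta'+\mu e^{3\tau}\cos\theta-\beta\mu e^\tau(\tau''+\theta'^2).
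\end{gathered}
\end{equation}

Functions with Floquet exponent $k$ are series in $e^{i\ell\xi}$, $\ell\in k+\kappa\Z$. We identify them with $T$-periodic functions by removing the factor $e^{ik\xi}$, which replaces $D$ by $D+k$. The operator $A:H^2\to L^2$ is a small perturbation of the positive multiplier $a(D)$, hence invertible. Thus \eqref{eqn:system} is equivalent to $\chi=iA^{-1}Q\psi$ together with
\begin{equation}\label{eqn:P}
P\psi=0,\qquad P=G-QA^{-1}Q:H^1\to L^2.
\end{equation}
Solutions of \eqref{eqn:P} are smooth, because $G$ is elliptic of order one and $QA^{-1}Q$ has order zero. So \emph{$i\sigma$ is a spectral value with exponent $k$ if and only if $P$ has a nontrivial kernel.}

The operator $P$ is a quadratic polynomial in $\sigma$, smooth in $(k,\eps)$. For real $\sigma$ it is symmetric, and its matrix in the Fourier basis is real because $\tau$ and $V$ are real and even. At $\eps=0$ it is the multiplier $p(\sigma,D)$, where
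\begin{equation}\label{eqn:p}
p(\sigma,k)=\frac{\Omega(k)^2-(k-\sigma)^2}{a(k)},\qquad \partial_\sigma p(\sigma,k)=2u(k),\qquad u(k):=\frac{k-\sigma}{a(k)}.
\end{equation}

\subsection{Expansion in the amplitude}

For an operator $X$, let $X(k,k')$ be the coefficient of $e^{ik\xi}$ in $Xe^{ik'\xi}$, and let $\ell=k-k'$. By \eqref{eqn:GQA}, $A(k,k')$ is the Fourier coefficient at $\ell$ of $\beta\mu kk'e^\tau+V$. Hence
\begin{equation}\label{eqn:A1}
A_1(k,k')=\big(\mu_0(3+\beta kk'+\beta\ell^2)-\ell\tanh\ell\big)\hat\tau_1(\ell)+\mu_1(1+\beta k^2)\delta_{kk'}.
\end{equation}
If $\ell\neq0$ and $\hat\tau_1(\ell)=0$, then $\mu_1$ and $\mu_2$ do not contribute to $A_2(k,k')$, which is the Fourier coefficient at $\ell$ of
\begin{equation}\label{eqn:A2}
\theta_2'+\mu_0\big(3\tau_2+\tfrac92\tau_1^2-\tfrac12\theta_1^2\big)+\beta\mu_0\big(kk'(\tau_2+\tfrac12\tau_1^2)-\tau_2''-\tau_1\tau_1''-\theta_1'^2\big).
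\end{equation}

\begin{lemma}[Expansion of $P$]\label{lem:P}
We have
\begin{equation}\label{eqn:P1}
P_1(k,k')=u(k)u(k')A_1(k,k')+2\sigma\big(u(k)+u(k')\big)\hat\tau_1(\ell).
\end{equation}
If $\ell\neq0$ and $\hat\tau_1(\ell)=0$, then
\begin{equation}\label{eqn:P2}
\begin{aligned}
P_2(k,k')={}&u(k)u(k')A_2(k,k')+2\sigma\big(u(k)+u(k')\big)\big(\hat\tau_2+\widehat{\tau_1^2}\big)(\ell)\\
&-\sum_{k''\in k+\kappa\Z}\frac{L(k,k'')L(k',k'')}{a(k'')},
\end{aligned}
\end{equation}
where $L(k,k'')=u(k)A_1(k,k'')+2\sigma\hat\tau_1(k-k'')$. For a unimodal wave, $P_j(k,k')=0$ whenever $|k-k'|>j\kappa$.
\end{lemma}

\begin{proof}
With $U=u(D)$, completing the square gives
\[
P=G-UQ-QU+UAU-(Q-UA)A^{-1}(Q-AU).
\]
Here $G$ is diagonal and has no term of order $\eps$, while $Q_1=-2\sigma\tau_1$ and $Q_2=-2\sigma(\tau_2+\tau_1^2)$. The factors $Q-UA$ and $Q-AU$ vanish at $\eps=0$, and their first-order terms have the matrices $-L$ and $-L^{\top}$. This proves \eqref{eqn:P1} and \eqref{eqn:P2}. The last assertion holds for $G$, $Q$ and $A$ by Lemma \ref{lem:stokes}. It is preserved by sums and products, and so passes to $A^{-1}$ by the Neumann series.
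\end{proof}

\subsection{The reduced matrix}

Fix $\sigma_0,k_0\in\R$, and let
\[
\K=\K(\sigma_0,k_0)=\{k\in k_0+\kappa\Z: p(\sigma_0,k)=0\}.
\]
This set is finite, since $p(\sigma_0,k)\sim|k|$ as $|k|\to\infty$. Consider $P$ at the exponent $k_0+\gamma$, with $(\sigma,\gamma,\eps)\in\mathbb C\times\R\times\R$ near $(\sigma_0,0,0)$. Let $\Pi$ be the projection onto the modes $k+\gamma$, $k\in\K$, and let $\Pi^\perp=1-\Pi$.

\begin{lemma}[Reduction]\label{lem:R}
There is a symmetric matrix $\bR(\sigma,\gamma,\eps)$, indexed by $\K$, such that $\Pi$ maps $\ker P$ bijectively onto $\ker\bR$. It is smooth, holomorphic in $\sigma$, and real for real $\sigma$. With $p=p(\sigma,D)$ and $\tilde P=P-p=O(\eps)$,
\begin{equation}\label{eqn:R}
\bR=\operatorname{diag}\big(p(\sigma,k+\gamma)\big)_{k\in\K}+\sum_{j\geq0}\Pi\tilde P\big(-p^{-1}\Pi^\perp\tilde P\big)^j\Pi .
\end{equation}
\end{lemma}

\begin{proof}
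The block $\Pi^\perp P\Pi^\perp:\Pi^\perp H^1\to\Pi^\perp L^2$ is an invertible multiplier at $(\sigma_0,0,0)$, so it is invertible nearby. Solve $\Pi^\perp P\psi=0$ for $\Pi^\perp\psi$ and substitute into $\Pi P\psi=0$. The result is $\bR\Pi\psi=0$, with
\[
\bR=\Pi P\Pi-\Pi P\Pi^\perp(\Pi^\perp P\Pi^\perp)^{-1}\Pi^\perp P\Pi.
\]
This matrix inherits the stated properties from $P$. The Neumann series gives \eqref{eqn:R}.
\end{proof}

\section{Resonances, and spectral stability away from them}\label{sec:stab}

The zeros of $p$ form the two branches $\sigma=k\pm\Omega(k)$.

\begin{definition}[Resonances]
Two real roots $k_1,k_2$ of $p(\sigma_0,\cdot)$ form a \emph{resonance of order $N$} at $i\sigma_0$ if $k_1-k_2=N\kappa$ for an integer $N\geq1$. They have \emph{opposite Krein signatures} if they lie on different branches.
\end{definition}

The origin is always resonant. In this section and the next, $\sigma_0\neq0$ and $u$ is evaluated at $\sigma=\sigma_0$. A root $k$ is then nonzero, and $u(k)=\mp\Omega(k)/a(k)\neq0$. Thus the sign of $u(k)$ identifies the branch.

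\begin{lemma}[Unstable modes are neutral]\label{lem:neutral}
If $\bR(\sigma,\gamma,\eps)v=0$ with $|v|=1$ and $\sigma\notin\R$, then
\[
\sum_{k\in\K}u(k)|v_k|^2=O(|\sigma-\sigma_0|+|\gamma|+|\eps|).
\]
\end{lemma}

\begin{proof}
The function $g(z)=\bar v^{\top}\bR(z,\gamma,\eps)v$ is holomorphic and real on the real axis. It vanishes at $\sigma$, hence also at $\bar\sigma$. So $dg/dz$ has mean zero on the segment joining these two points. On that segment, \eqref{eqn:p} and \eqref{eqn:R} give $dg/dz=2\sum u(k)|v_k|^2+O(|\sigma-\sigma_0|+|\gamma|+|\eps|)$.
\end{proof}

\begin{theorem}[Stability]\label{thm:stab}
Let $\sigma_0\neq0$, and suppose that no resonance at $i\sigma_0$ has opposite Krein signatures. This holds in particular if $i\sigma_0$ is not resonant. Then there is a neighborhood of $i\sigma_0$ in which the spectrum is purely imaginary for all small $\eps$.
\end{theorem}

\begin{proof}
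Let $k_0\in[0,\kappa]$. If $\K(\sigma_0,k_0)$ is empty, then $P$ is invertible for $(\sigma,\gamma,\eps)$ near $(\sigma_0,0,0)$. Otherwise $u$ has one sign on $\K$, and Lemma \ref{lem:neutral} excludes a kernel for nonreal $\sigma$ in such a neighborhood. Finitely many of these neighborhoods cover all exponents in $[0,\kappa]$.
\end{proof}

\section{Stability and instability near nonzero resonances}\label{sec:nonzero}

Let $\sigma_0\neq0$. We make the two assumptions of \cite{HY}.
\begin{itemize}
\item[(H1)] Exactly two modes resonate: $\K(\sigma_0,k_1)=\{k_1,k_2\}$, where $k_1-k_2=N\kappa$.
\item[(H2)] The slopes $c_j=d\sigma/dk$ of the branches through $(k_j,\sigma_0)$ satisfy $c_1\neq c_2$.
\end{itemize}
We allow $c_1c_2=0$, in which case the resonance is called \emph{repeated}. Put $u_j=u(k_j)$. By \eqref{eqn:p},
\begin{equation}\label{eqn:plin}
p(\sigma,k_j+\gamma)=2u_j(\sigma-\sigma_0-c_j\gamma)+O(|\sigma-\sigma_0|^2+\gamma^2).
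\end{equation}
Define
\[
n=\begin{cases}N&\text{for a unimodal wave},\\ 1&\text{for a Wilton ripple with } N\in\{1,M\},\\ 2&\text{for a Wilton ripple with } N\notin\{1,M\}.\end{cases}
\]
By Lemma \ref{lem:P} and \eqref{eqn:tau1}, no term of \eqref{eqn:R} of order less than $\eps^n$ shifts a wave number by $N\kappa$. The off-diagonal entry of $\bR$ therefore satisfies
\begin{equation}\label{eqn:R12}
R_{12}=\eps^n\big(b+o(1)\big)\qquad\text{as }(\sigma,\gamma,\eps)\to(\sigma_0,0,0).
\end{equation}
The real number $b$ is a finite sum read off from \eqref{eqn:R}. In particular, at $\sigma=\sigma_0$,
\begin{equation}\label{eqn:b}
b=\begin{cases}P_1(k_1,k_2)&\text{if } n=1,\\[1mm]
\displaystyle P_2(k_1,k_2)-\sum_{k\in(k_1+\kappa\Z)\setminus\K}\frac{P_1(k_1,k)P_1(k,k_2)}{p(\sigma_0,k)}&\text{if } n=2.\end{cases}
\end{equation}
The \emph{index} of the resonance is
\begin{equation}\label{eqn:ind}
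\ind=-\frac{b^2}{4u_1u_2}.
\end{equation}

For a small fixed $\delta>0$, let $\Lambda(\eps)$ be the set of spectral values $\lambda\notin i\R$ that satisfy $|\lambda-i\sigma_0|<\delta$ and have a Floquet exponent within $\delta$ of $k_1$. By the proof of Theorem \ref{thm:stab}, $\Lambda(\eps)$ contains all the nonimaginary spectrum near $i\sigma_0$, unless other roots of $p(\sigma_0,\cdot)$ form a second resonance with opposite signatures. Such a resonance would have its own Floquet exponent and would be examined separately. The proofs in \cite{HY} take the other roots to be nonresonant.

\begin{theorem}[Nonzero resonances]\label{thm:main}
Consider a unimodal wave or a Wilton ripple, and assume {\rm(H1)} and {\rm(H2)}. For all small $\eps\neq0$ the following hold.
\begin{itemize}
\item If $\ind<0$, or more generally if $u_1u_2>0$, then $\Lambda(\eps)$ is empty.
\item If $\ind>0$, then $\Lambda(\eps)$ contains points with real parts $\pm(\sqrt{\ind}+o(1))|\eps|^n$, so the wave is spectrally unstable.
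\end{itemize}
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:neutral}.

By \eqref{eqn:plin} and (H2), the Jacobian of $(R_{11},R_{22})$ with respect to $(\sigma,\gamma)$ is invertible at $(\sigma_0,0,0)$. The implicit function theorem gives a smooth real curve $(\sigma_*(\eps),\gamma_*(\eps))$ through $(\sigma_0,0)$ on which $R_{11}=R_{22}=0$. Write
\[
\sigma=\sigma_*(\eps)+\eps^n\Sigma,\qquad \gamma=\gamma_*(\eps)+\eps^n\Gamma,\qquad \Sigma\in\mathbb C,\quad\Gamma\in\R.
\]
With $o(1)$ as in \eqref{eqn:R12}, we then have
\begin{equation}\label{eqn:Rjj}
\eps^{-n}R_{jj}=2u_j(\Sigma-c_j\Gamma)+o(1)(|\Sigma|+|\Gamma|).
\end{equation}
Hence, locally uniformly in $(\Sigma,\Gamma)$ as $\eps\to0$,
\begin{equation}\label{eqn:F}
\frac{\det\bR}{4u_1u_2\,\eps^{2n}}\longrightarrow F(\Sigma,\Gamma):=(\Sigma-c_1\Gamma)(\Sigma-c_2\Gamma)+\ind .
\end{equation}
If $\ind>0$, the roots of $F(\cdot,0)$ are $\pm i\sqrt{\ind}$. By Hurwitz's theorem they are limits of zeros of $\det\bR$. Since $\sigma_*$ is real, Lemma \ref{lem:R} gives the second assertion.
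\end{proof}

\begin{corollary}[Shape of the unstable spectrum]\label{cor:shape}
Let $\ind>0$. As $\eps\to0$, the set $\eps^{-n}(\Lambda(\eps)-i\sigma_*(\eps))$ converges in the Hausdorff distance to the ellipse
\begin{equation}\label{eqn:ellipse}
\Big\{\sqrt{\ind}\,\Big(\sin\vartheta+i\,\frac{c_1+c_2}{c_1-c_2}\cos\vartheta\Big):\vartheta\in\R\Big\}.
\end{equation}
This is a circle when the resonance is repeated, and it flattens to a segment when $c_1+c_2=0$. The center satisfies $\sigma_*(\eps)=\sigma_0+O(\eps^2)$, except for Wilton ripples of order $2$, where $\sigma_*(\eps)=\sigma_0+O(\eps)$.
\end{corollary}

\begin{proof}
When $(c_1-c_2)\Gamma=2\sqrt{\ind}\cos\vartheta$, the roots of $F(\cdot,\Gamma)$ are
\[
\Sigma=\tfrac12(c_1+c_2)\Gamma\pm i\sqrt{\ind}\sin\vartheta,
\]
and the points $i\Sigma$ trace \eqref{eqn:ellipse}. By Hurwitz's theorem, those with $\sin\vartheta\neq0$ are limits of points of the rescaled set. They are dense in the ellipse.

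Conversely, let $i\sigma\in\Lambda(\eps)$, and let $v$ be a unit null vector of $\bR$. By Lemma \ref{lem:neutral}, both $|v_1|$ and $|v_2|$ are bounded below if $\delta$ is small. The two rows of $\bR v=0$ then give $R_{jj}=O(|R_{12}|)=O(\eps^n)$. By \eqref{eqn:Rjj} and (H2), $\Sigma$ and $\Gamma$ stay bounded. Any limit of $(\Sigma,\Gamma,v)$ as $\eps\to0$ satisfies $F(\Sigma,\Gamma)=0$ and
\[
2u_1(\Sigma-c_1\Gamma)v_1=-bv_2,\qquad 2u_2(\Sigma-c_2\Gamma)v_2=-bv_1,\qquad |u_1||v_1|^2=|u_2||v_2|^2.
\]
Thus $|\Sigma-c_j\Gamma|=\sqrt{\ind}$ for $j=1,2$, and so $|(c_1-c_2)\Gamma|\leq2\sqrt{\ind}$. By the first paragraph, $i\Sigma$ lies on \eqref{eqn:ellipse}.

Finally, when $\mu_1=0$ the diagonal of $P_1$ vanishes, by \eqref{eqn:A1} and \eqref{eqn:P1}. Then $\sigma_*$ and $\gamma_*$ have zero derivative at $\eps=0$. Lemma \ref{lem:stokes} completes the proof.
\end{proof}

\begin{remark*}[Explicit indices]
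Every case in Table \ref{table} has $n\leq2$, so \eqref{eqn:b} and Lemmas \ref{lem:stokes} and \ref{lem:P} give its index in closed form. For $N=1$, whether or not the resonance is repeated,
\[
\ind=-\frac{\kappa^2\cosh^2\kappa}{16u_1u_2}\Big(2\sigma_0(u_1+u_2)+u_1u_2\big(\mu_0(3+\beta k_1k_2+\beta\kappa^2)-\kappa\tanh\kappa\big)\Big)^2 .
\]
For a Wilton ripple and $N=M$, replace $\kappa$ by $M\kappa$ and multiply by $\alpha^2$. For a unimodal wave and $N=2$, the sums in \eqref{eqn:P2} and \eqref{eqn:b} have one term each, at the wave number $(k_1+k_2)/2$.
\end{remark*}

\section{Modulational instability of unimodal waves}\label{sec:mod}

Let the wave be unimodal, and take $\sigma_0=k_0=0$. Then $\K$ consists of $\kappa,-\kappa,0$, which we keep in this order. Let $c_g$ and $\Omega''$ be the first and second derivatives of $\Omega$ at $\kappa$, and put
\[
Z=(1+B)(1-\tk^2),\qquad \nu_0=\frac9W+6+\tk^2+B(1-2\tk^2).
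\]
By \eqref{eqn:p} and \eqref{eqn:A1},
\begin{equation}\label{eqn:A10}
u(\pm\kappa)=\pm\tk\quad\text{at }\sigma=0,\qquad A_1(\pm\kappa,0)=\mu_0r(2+Z).
\end{equation}

\begin{lemma}[The reduced matrix at the origin]\label{lem:R0}
With $m=\frac12\mu_0r^2\tk^2\big(\nu_0-2(2+Z)^2\big)$,
\[
\bR(0,0,\eps)=\big(m\eps^2+O(\eps^3)\big)\begin{pmatrix}1&-1&0\\-1&1&0\\0&0&0\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Adding a constant to $\phi$ and translating in $x$ both preserve steady solutions. So at $\sigma=\gamma=0$ the kernel of $P$ contains $1$ and the even function $\phi_x=1-e^{-\tau}\cos\theta=\eps\tau_1+O(\eps^2)$. By Lemma \ref{lem:R}, the symmetric matrix $\bR(0,0,\eps)$ annihilates $(0,0,1)^\top$ and $(1,1,0)^\top$. It is therefore a multiple of the displayed matrix.

It remains to compute the entry that joins $\kappa$ and $-\kappa$. The mode $0$ between them belongs to $\K$, so by \eqref{eqn:R} this entry is $\eps^2P_2(\kappa,-\kappa)+O(\eps^3)$. By \eqref{eqn:P2} and \eqref{eqn:A10},
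\[
P_2(\kappa,-\kappa)=-\tk^2\big(A_2(\kappa,-\kappa)-\mu_0r^2(2+Z)^2\big).
\]
Insert \eqref{eqn:tau2uni} into \eqref{eqn:A2}. This gives
\[
\frac{A_2(\kappa,-\kappa)}{\mu_0r^2}=(1+B)\frac{9(1+\tk^2)-12\tk^2}{2W}+\frac{9+\tk^2}{2}+B\Big(\frac12-\tk^2\Big)=\frac{\nu_0}2,
\]
where the last step uses $(1+B)(3-\tk^2)=3-W$. Hence $P_2(\kappa,-\kappa)=-m$.
\end{proof}

When $c_g^2\neq\mu_0$, define
\begin{equation}\label{eqn:nu}
\nu=\nu_0-2(2+Z)^2+\frac{2(2+Zc_g)^2}{c_g^2-\mu_0}.
\end{equation}

\begin{theorem}[Modulational instability]\label{thm:mod}
Consider a unimodal wave with $c_g^2\neq\mu_0$ and $\Omega''\nu<0$. Fix $\Gamma\in\R$ with $0<\Gamma^2<-\mu_0r^2\tk\nu/\Omega''$. For all small $\eps\neq0$, there are spectral values
\[
\lambda_\pm=i(1-c_g)\Gamma\eps\pm\tfrac12\Gamma\sqrt{-\Omega''(\mu_0r^2\tk\nu+\Omega''\Gamma^2)}\;\eps^2+o(\eps^2)
\]
with Floquet exponent $\eps\Gamma$. In particular, the wave is spectrally unstable near the origin.
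\end{theorem}

Appendix \ref{app:mod} shows that the hypothesis is exactly the condition $\ind_5>0$ of \cite{HY}.

\begin{proof}
Put $\gamma=\eps\Gamma$ and $\sigma=(1-c_g)\gamma+\eps^2\Sigma$, with $\Sigma$ in a bounded subset of $\mathbb C$. We evaluate \eqref{eqn:R} up to errors $O(\eps^3)$.

Since $\Omega$ is even and $\Omega(\kappa)=\kappa$, at $k=\pm\kappa+\gamma$ we have
\[
\Omega(k)=\kappa\pm c_g\gamma+\tfrac12\Omega''\gamma^2+O(\eps^3),\qquad \pm(k-\sigma)=\kappa\pm c_g\gamma\mp\eps^2\Sigma.
\]
Therefore \eqref{eqn:p} gives
\[
p(\sigma,\pm\kappa+\gamma)=\eps^2\tk(\Omega''\Gamma^2\pm2\Sigma)+O(\eps^3),\qquad p(\sigma,\gamma)=\eps^2\Gamma^2(1-c_g^2/\mu_0)+O(\eps^3).
\]
The operator $P_1$ joins only neighboring modes. Since $u(\gamma)=c_g\gamma/\mu_0+O(\eps^2)$, equations \eqref{eqn:P1} and \eqref{eqn:A10} give
\[
P_1(\pm\kappa+\gamma,\gamma)=\pm r\tk\big(c_g(2+Z)+2(1-c_g)\big)\gamma+O(\eps^2)=\pm d\,\Gamma\eps+O(\eps^2),
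\]
where $d=r\tk(2+Zc_g)$. The coefficient of $\eps^2$ in \eqref{eqn:R} may be evaluated at $\sigma=\gamma=0$, where Lemma \ref{lem:R0} supplies it. Altogether,
\[
\eps^{-2}\bR=\begin{pmatrix}
\tk(\Omega''\Gamma^2+2\Sigma)+m&-m&d\,\Gamma\\
-m&\tk(\Omega''\Gamma^2-2\Sigma)+m&-d\,\Gamma\\
d\,\Gamma&-d\,\Gamma&\Gamma^2(1-c_g^2/\mu_0)
\end{pmatrix}+O(\eps).
\]
Eliminating the last row and column replaces $m$ by $m+\mu_0d^2/(c_g^2-\mu_0)=\frac12\mu_0r^2\tk^2\nu$. Hence, locally uniformly in $\Sigma$,
\[
\eps^{-6}\det\bR\longrightarrow\tk^2\Gamma^2(1-c_g^2/\mu_0)\Big(\Omega''\Gamma^2(\Omega''\Gamma^2+\mu_0r^2\tk\nu)-4\Sigma^2\Big).
\]
By the choice of $\Gamma$, this quadratic in $\Sigma$ has two nonzero imaginary roots. Hurwitz's theorem and Lemma \ref{lem:R} complete the proof.
\end{proof}

\appendix

\section{The indices of Hur and Yang at nonzero resonances}\label{app:nonzero}

The indices of \cite{HY} are defined by Taylor coefficients of a periodic Evans function $\mathcal D(\lambda,k,\eps)$. This is an analytic function whose zeros near $i\sigma_0$ are the spectral values with exponent $k$. We recall the form of these definitions and show that they give \eqref{eqn:ind}.

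For each nonzero resonance in Table \ref{table}, the terms of $\mathcal D$ from which the index is formed are those that survive in the limit
\[
\lim_{\eps\to0}\eps^{-2n}\mathcal D(i\sigma_0+i\eps^n\Sigma,\,k_1+\eps^n\Gamma,\,\eps).
\]
This limit is a nonzero multiple of a quadratic polynomial $H(\Sigma,\Gamma)$, which we normalize so that the coefficient of $\Sigma^2$ is $1$. For a resonance that is not repeated, $H$ is proportional to
\[
\prod_{j=1,2}\Big(iv^{(1,0)}_{jj}\Sigma-iTe^{ik_1T}\Gamma+v^{(0,n)}_{jj}\Big)-v^{(0,n)}_{12}v^{(0,n)}_{21}.
\]
Here the $v$'s are the Taylor coefficients of the resonant block of the monodromy matrix, after any nonresonant rows and columns have been eliminated from the determinant $\mathcal D$. The value of $H$ at its critical point is
\[
v^{(0,n)}_{12}v^{(0,n)}_{21}\big/\big(v^{(1,0)}_{11}v^{(1,0)}_{22}\big).
\]
According to the case, this is the definition of $\ind_1$, $\ind_2$, $\ind_8$, $\alpha^2\ind_6$ or $\alpha^2\ind_7$; the last two presuppose $\alpha\neq0$. For a repeated resonance, in terms of the Taylor coefficients $d^{(\cdot,\cdot,\cdot)}$ of $\mathcal D$,
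\[
H=\Sigma^2-\frac{id^{(1,1,0)}\Sigma\Gamma+id^{(1,0,n)}\Sigma+d^{(0,1,n)}\Gamma+d^{(0,0,2n)}}{d^{(2,0,0)}}.
\]
The critical point has $i\Sigma=-d^{(0,1,n)}/d^{(1,1,0)}$, and the critical value is the expression that defines $\ind_3$ for $n=1$ and $\ind_4$ for $n=2$.

In all these cases either $n=1$, or $n=2$ and $\mu_1=0$. By the proof of Corollary \ref{cor:shape}, the quotient $\eps^{-n}(\sigma_*-\sigma_0,\gamma_*)$ therefore has a limit $(\Sigma_*,\Gamma_*)$. Fix $\Gamma\in\R$. The functions $\mathcal D$ and $\det\bR$ have the same zeros, so by Hurwitz's theorem their rescaled limits have the same set of roots in $\Sigma$. Two monic quadratics with the same set of roots are equal. Thus
\[
H(\Sigma,\Gamma)=F(\Sigma-\Sigma_*,\Gamma-\Gamma_*).
\]
The critical value of $F$ is $\ind$. Hence \emph{each of these indices of \cite{HY} equals \eqref{eqn:ind}, except that $\ind_6$ and $\ind_7$ equal $\ind/\alpha^2$.} The ellipses and circles of \cite{HY} are the curves traced by the nonreal roots of $H$, so they agree with those of Corollary \ref{cor:shape} in both center and axes.

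\section{The modulational index of Hur and Yang}\label{app:mod}

The index $\ind_5$ is the product of four polynomials $\ind_{5,1},\dots,\ind_{5,4}$ in $\kappa$, $B$ and $e^{2\kappa}$, printed in \cite[Appendix D]{HY}. Put
\[
B_1=1+B,\qquad B_3=1+3B,\qquad z=1-\tk^2,\qquad E=(e^{2\kappa}+1)^2,
\]
so that $E\tk=e^{4\kappa}-1$ and $Ez=4e^{2\kappa}$. Logarithmic differentiation of $\Omega$ gives $2B_1\tk c_g=B_3\tk+\kappa Z$ and
\begin{align*}
I&:=4B_1^2\tk^2(c_g^2-\mu_0)=(B_3\tk+\kappa Z)^2-4\kappa B_1\tk,\\
J&:=-4\kappa B_1^2\tk^2\Omega''=(1-6B-3B^2)\tk^2-2\kappa B_3\tk Z+\kappa^2B_1Z(1+3\tk^2).
\end{align*}
Let
\[
\Xi:=W(\nu_0-8-8Z)=8+B+2B^2+(13B^2+14B-8)z+B_1(9+6B)z^2.
\]
Clearing denominators in \eqref{eqn:nu} gives
\[
WI\nu=\tk^2\big(\Xi B_3^2+16B_1^2W(2+B_3z)\big)+\kappa B_1\tk\big(\Xi(2B_3z-4)+24B_1^2Wz^2\big)+\kappa^2\Xi Z^2 .
\]
Multiplying out, we obtain
\begin{equation}\label{eqn:ind5}
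\ind_{5,1}=E^2I,\qquad \ind_{5,2}=E^2J,\qquad \ind_{5,3}=E^4WI\nu,\qquad \ind_{5,4}=EW.
\end{equation}
Only the third identity has many terms. For comparison with \cite{HY}, the coefficients of $1,e^{2\kappa},\dots,e^{8\kappa}$ in $E^4WI\nu$ are
\[\small
\begin{array}{c|lll}
 &\kappa^0&\kappa^1&\kappa^2\\ \hline
B^0&40,\,64,\,-144,\,-64,\,208&32,\,0,\,128,\,768,\,0&0,\,0,\,128,\,0,\,2048\\
B^1&49,\,-132,\,-892,\,132,\,1686&36,\,48,\,1560,\,2736,\,0&0,\,0,\,272,\,960,\,9824\\
B^2&-16,\,-540,\,-1256,\,540,\,2544&12,\,264,\,1992,\,552,\,0&0,\,0,\,192,\,2880,\,16896\\
B^3&-43,\,-188,\,-28,\,188,\,142&8,\,168,\,-112,\,-3384,\,0&0,\,0,\,80,\,2880,\,12512\\
B^4&18,\,156,\,336,\,-156,\,-708&0,\,-48,\,-672,\,-1968,\,0&0,\,0,\,32,\,960,\,3392
\end{array}
\]
The coefficient of $e^{(16-2j)\kappa}$ equals that of $e^{2j\kappa}$ in the columns $\kappa^0$ and $\kappa^2$, and is its negative in the column $\kappa^1$.

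If $c_g^2=\mu_0$, then $I=0$ and $\ind_5=0$. Otherwise \eqref{eqn:ind5} gives
\[
\ind_5=-4\kappa B_1^2\tk^2E^9W^2I^2\;\Omega''\nu .
\]
Since $W\neq0$ for a unimodal wave, $\ind_5>0$ if and only if $c_g^2\neq\mu_0$ and $\Omega''\nu<0$.

\end{document}
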